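\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\s{{\sf S}}
\def\V{{\mathbb V}}
\def\N{{\mathbb N}}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\Pow{{\mathcal P}}
\def\FINITE{{\sf FINITE}}
\def\tow{{\sf tow}}
\def\ChurchZero{{\bf 0}}
\def\imp{\ {\rightarrow}\ }
\def\iff{\ {\leftrightarrow}\ }
\def\tv#1{[\![#1]\!]}
\def\E{\mathrel{E}}
\def\eps{\mathrel{\varepsilon}}
\def\Remark{\noindent{\em Remark}. }

\begin{document}

\title{Infinity in intuitionistic NF Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let INF be Quine's New Foundations with intuitionistic logic.
Beeson proved that the set of Church numbers is infinite in INF plus
a counting axiom, and left open whether INF by itself proves that this set,
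or any set, is infinite. We show that it does. With no additional
assumption, INF proves that every finite Frege cardinal has an inhabited
successor, that Church successor is one-to-one, and that the set of Church
numbers is infinite. In particular INF interprets Heyting's arithmetic,
which answers a question of Forster.

The main step is a constructive pigeonhole principle for power sets, which
makes Specker's counting argument available without excluded middle.
We go on to interpret classical NFU with the axiom of infinity in INF.
So INF has at least the consistency strength of classical type theory with
infinity, the lower bound that Specker's theorem gives for NF itself.
\end{abstract}

\maketitle

\begin{quotation}
\raggedleft
{\em I could be bounded in a nutshell, and count myself a king of infinite space.}

--Hamlet
\end{quotation}

\tableofcontents

\section{Introduction}
The set theory NF of Quine \cite{quine} has extensionality and the scheme of
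stratified comprehension as its only axioms. If we keep these axioms and
allow only intuitionistic inferences, we get the theory INF.
Specker \cite{specker} showed that classical NF needs no axiom of infinity,
since it proves that the universe $\V$ is not finite. Constructively that
conclusion is too weak to support arithmetic. It does not rule out a largest
finite cardinal, whose members would be finite sets $U$ with
$\forall x\,\neg\neg\,(x\in U)$.

Intuitionistic type theory and INF were studied by Dzierzgowski
\cite{dz95,dz96}, and Forster \cite{forster} raised the problem of
interpreting Heyting's arithmetic HA in INF. The closest earlier work is
Beeson's study \cite{church} of the set $\N$ of Church numbers. His main
theorem is that $\N$ is infinite and Church successor $\s$ is one-to-one,
provided one assumes the Church counting axiom
$$\forall j\in\N\,(j\s\ChurchZero=j).$$
He also shows that this axiom is equivalent to Rosser's counting axiom, which
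is unprovable even in classical NF \cite{orey}, and that $\N$ is infinite if
the set $\F$ of finite Frege cardinals is. Whether INF alone proves the
existence of an infinite set is left open there, and is again listed as open
in his 2026 paper \cite{basics}.

We settle the question. INF proves that $\F$ is closed under successor
(Theorem~\ref{theorem:F}) and that $\N$ is infinite, with one-to-one successor
(Theorem~\ref{theorem:N}). Thus the counting axiom can simply be deleted from
Beeson's theorem. INF interprets HA, and in fact it interprets classical NFU
with infinity (Theorem~\ref{theorem:NFU}).

Here is the idea. If $\V$ were finite, of size $b$, then since $\V$ is its own
power set we would have $b=2^{\T b}$, where $\T$ is the type-raising operation
on cardinals. Specker refutes this by counting exponentials. Without excluded
middle, the power set of a finite set need not be finite, so we need another
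measure of size. Call $n$ a {\em bound} for $X$ if among any $n+1$ members of
$X$ two are equal. This does not require equality on $X$ to be decidable.
Let $\V_e$ be the set of $e$-fold singletons. We first show that if $\V_4$ has
no bound, then $\F$ is closed under successor. That reduces the problem to
deriving a contradiction from a bound for $\V_4$.

Let $\Omega$ be the set of truth values. The Power Set Theorem
(Theorem~\ref{theorem:powerset}) says, apart from an adjustment of types,
that if $m$ is a bound for $X$ and $r$ is a bound for $\Pow(\Omega)$, then
$2^{mr}$ is a bound for the full power set of $X$. So the entire cost of doing
without excluded middle is the factor $r$. We can afford that cost, because
$\Pow(\Omega)$ embeds in every $\V_e$. For the least bound $b$ of $\V_9$ we
obtain
$$2^{\T b}\ \le\ b\ \le\ 2^{\T b\cdot\T b},$$
and these inequalities are close enough to Specker's equation for his argument
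to refute them.

Several ingredients are borrowed. Sets with a bound are familiar in
constructive mathematics; see Coquand and Spiwack \cite{coquand}.
Section~\ref{section:nobound} adapts the argument, going back to Whitehead and
Russell, that the double power set of a set that is not finite is Dedekind
infinite. The Power Set Theorem uses a device from the theory of arc colorings
of directed graphs \cite{harner}, namely labeling each vertex by the set of
colors of the arcs that leave it. Section~\ref{section:towers} is Specker's
argument, with inequalities in place of an equation.

Everything below is proved in INF, except for the statements about
interpretability and consistency, which are metatheorems. The proofs have not
been checked by computer.

\section{Arithmetic on the Frege cardinals}
We follow the notation of \cite{church}. The empty set is $\Lambda$, ordered
pairs are Kuratowski pairs, and a function is a single-valued set of ordered
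pairs. So in a stratification, the argument and value of a function get the
same index. A closed term, such as $\Lambda$ or $\F$, may get different indices
at different occurrences. We write $USC(a)$ for $\{\{x\}:x\in a\}$ and
$\Pow(a)$ for the set of all subsets of $a$. A subset $u$ of $a$ is
{\em separable} if $x\in u\lor x\notin u$ for all $x\in a$, and $SSC(a)$ is the
set of separable subsets of $a$. The letter $e$ always stands for a concrete
integer of the metatheory.

$\FINITE$ is the least set that contains $\Lambda$ and contains $a\cup\{c\}$
whenever it contains $a$ and $c\notin a$. Put
$$0=\{\Lambda\},\qquad n^+=\{a\cup\{c\}: a\in n\ \land\ c\notin a\}.$$
Then $\F$ is the least set that contains $0$ and contains $n^+$ whenever it
contains $n$ and $n^+$ is inhabited. By a {\em number} we mean a member of
$\F$. Stratified formulas can be proved by induction on numbers, and in the
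step from $n$ to $n^+$ we may assume $n^+\in\F$. We take the following basic
facts from \cite{basics}.

\begin{itemize}
\item[(F1)] Each number is the similarity class of a finite set.
The numbers have decidable equality and a decidable linear order $<$, with
least element $0$. Zero is not a successor, and every other number is $n^+$ for
exactly one number $n$. If $n^+\in\F$, it is the least number above $n$; and
$n^+\in\F$ whenever there is a number above $n$.
\item[(F2)] For $a\in n\in\F$, the similarity class $\T n$ of $USC(a)$ is a
number depending only on $n$. Its index is one more than that of $n$. We have
$\T0=0$, and $\T(n^+)=(\T n)^+$ if $n^+\in\F$, and $m<n\iff\T m<\T n$.
Every number $\le\T n$ is $\T i$ for a unique $i\le n$.
\end{itemize}

Until Section~\ref{section:F} we must allow for overflow. We take addition,
multiplication, exponentiation, and the tower function to be the {\em partial}
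operations on $\F$ given by the recursion equations
\begin{align*}
m+0&=m, & m\cdot0&=0, & 2^0&=1, & \tow(0)&=0,\\
m+n^+&=(m+n)^+, & m\cdot n^+&=m\cdot n+m, & 2^{n^+}&=2^n+2^n, &
\tow(n^+)&=2^{\tow(n)}.
\end{align*}
That is, each graph is the least set of tuples of numbers closed under the
corresponding equations. These definitions are stratified, with arguments and
values at the same index, and the graphs are single-valued because predecessors
are unique. The usual inductions prove the usual laws, including monotonicity
and division with remainder. They also show that an operation defined at given
arguments is defined at all smaller ones. We write $\exp^e$ for the $e$-fold
iterate of $x\mapsto2^x$. From $x<2^x$ and $x+x\le2^x$ we get
\begin{equation}\label{eq:square}
(x+1)^2\ \le\ (2^x)^2\ \le\ \exp^2(x),
\end{equation}
in the sense that if the last term is defined, then so are the others and the
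inequalities hold.

\begin{lemma}\label{lemma:T}
Each of the equations
$$\T(m+n)=\T m+\T n,\qquad \T(2^n)=2^{\T n},\qquad \T(\tow(n))=\tow(\T n)$$
holds whenever its left side is defined.
\end{lemma}

\begin{proof}
The graphs of the operations are closed terms, so these statements are
stratified. Each follows by induction on $n$ from the recursion equations,
using (F2) and the preceding equation.
\end{proof}

\begin{lemma}\label{lemma:room}
For every number $n$, $\exp^e(\T^en)$ is defined.
\end{lemma}

\begin{proof}
By induction on $q$, if $x\in p$ and $y\in q$ are disjoint, then $p+q$ is
defined and contains $x\cup y$. Now we show by induction on $n$ that $2^{\T n}$
is defined and contains $SSC(a)$ for every $a\in n$. This is stratified, with
$a$ at index 1 and $n$ at index 2.

Base case: $SSC(\Lambda)=\{\Lambda\}\in1$.

Induction step: If $a\in n$ and $c\notin a$, then $SSC(a\cup\{c\})$ is the
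disjoint union of $SSC(a)$ and the similar set $\{u\cup\{c\}:u\in SSC(a)\}$.
So it belongs to $2^{\T n}+2^{\T n}=2^{\T(n^+)}$.

This proves the case $e=1$. By Lemma~\ref{lemma:T},
$2^{\T^{e+1}n}=\T^e(2^{\T n})$, so the case $e+1$ follows from the case $e$
applied to $2^{\T n}$.
\end{proof}

Write $[n]$ for $\{i\in\F:i<n\}$. A {\em sequence} is a function with domain
$[n]$ or $\{i\in\F:i\le n\}$. In the second case we display it as
$x_0,\ldots,x_n$. To define a sequence by comprehension, we must be able to
give $i$ and $x_i$ the same index.

\begin{lemma}\label{lemma:finite}
Let $n$ be a number and $\phi$ a stratified formula.
\begin{itemize}
\item[(i)] If $\phi(i)\lor\neg\phi(i)$ for all $i<n$, then
$\forall i<n\,\phi(i)$ or $\exists i<n\,\neg\phi(i)$.
\item[(ii)] {\rm(Finite choice)} Suppose $i$ and $y$ get the same index in
$\phi$. If $\forall i<n\,\exists y\,\phi(i,y)$, then there is a sequence $f$
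with $\forall i<n\,\phi(i,f(i))$.
\item[(iii)] {\rm(Pigeonhole principle)} Every sequence $x_0,\ldots,x_n$ in
$[n]$ takes some value twice.
\item[(iv)] {\rm(Binary notation)} Suppose $2^n$ is defined. For $s<2^n$ let
$D(s)$ be the set of $i<n$ such that the integer part of $s/2^i$ is odd. Then
$D(s)$ is a separable subset of $[n]$, and each separable subset of $[n]$ is
$D(s)$ for exactly one $s<2^n$.
\item[(v)] An inhabited set $Z$ of numbers not-not has a least member. If all
its members are $\le n$, it not-not has a greatest member.
\end{itemize}
\end{lemma}

\Remark In the formula $i\in D(s)$, the variables $i$ and $s$ get the same
index.

\begin{proof}
These are stratified inductions on $n$, and we indicate the step from $n$ to
$n^+$. For (i), decide $\phi(n)$. For (ii), add one pair to $f$.
For (iii), use (i) to decide whether the value $n$ is taken twice. If it is
not, delete one term so that $n$ no longer occurs, and apply the induction
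hypothesis. For (iv), the numbers below $2^{n^+}$ are the numbers $s$ and
$2^n+s$ with $s<2^n$, and $D(2^n+s)=D(s)\cup\{n\}$.

For (v), if $Z$ has no least member, then induction on $n$ shows that no
$i\le n$ belongs to $Z$; this is impossible as $Z$ is inhabited. In the
induction step for the second assertion, the goal is a negation, so we may
assume $n^+\in Z\lor n^+\notin Z$. In the first case $n^+$ is the greatest
member, and in the second the induction hypothesis applies.
\end{proof}

\section{Sets with a bound}

\begin{definition}\label{definition:bound}
A number $n$ is a {\bf bound} for $X$ if for every sequence $x_0,\ldots,x_n$ in
$X$ there exist $i<j\le n$ with $x_i=x_j$.
\end{definition}

This is stratified, with $n$ at the same index as the members of $X$. So the
bounds for $X$ form a set. If $X$ is inhabited, then $0$ is not a bound for
$X$. If there is a one-to-one function from $X$ into $Y$, then every bound for
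$Y$ is a bound for $X$.

\begin{lemma}\label{lemma:usc}
A number $n$ is a bound for $X$ if and only if $\T n$ is a bound for $USC(X)$.
If $n$ is the least bound for $X$, then $\T n$ is the least bound for $USC(X)$.
\end{lemma}

\begin{proof}
The equation $g(\T i)=\{f(i)\}$ is stratified, with $i$ and $f(i)$ at index 0.
By (F2), it can be used to define a sequence $g$ in $USC(X)$ with domain
$\{j:j\le\T n\}$ from a sequence $f$ in $X$ with domain $\{i:i\le n\}$, and
also to define $f$ from $g$. One of the two takes a value twice if and only if
the other does. This gives the first assertion. A bound for $USC(X)$ below
$\T n$ would be $\T i$ for some $i<n$, and $i$ would be a bound for $X$. This
gives the second.
\end{proof}

Although we cannot decide equality in a set with a bound, we can approximate
it from one side on any given sequence.

\begin{lemma}[Coloring]\label{lemma:coloring}
Let $m$ be a bound for $X$, and let $f:[n]\to X$. Then there is a function
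$c:[n]\to[m]$ such that for $i,j<n$,
$$c(i)=c(j)\imp f(i)=f(j).$$
\end{lemma}

\begin{proof}
We show by induction on $\ell\le n$ that there are $k\le m$ and functions
$c:[\ell]\to[k]$ and $g:[k]\to X$ with $f(i)=g(c(i))$ for all $i<\ell$.
This is stratified, with all numbers and all members of $X$ at index 0. The
case $\ell=n$ implies the lemma.

Base case: Take $k=0$.

Induction step: Extend $c$ and $g$ by $c(\ell)=k$ and $g(k)=f(\ell)$.
If $k<m$, these extensions will do, with $k+1$ in place of $k$.
If $k=m$, then since $m$ is a bound for $X$, there are $p<q\le m$ with
$g(p)=g(q)$. Delete the term $g(q)$ from $g$, moving the later terms down one
place. Correspondingly, change each value $q$ of $c$ to $p$, and lower each
value above $q$ by one. The new $g$ has domain $[m]$, and we still have
$f(i)=g(c(i))$ for $i\le\ell$.
\end{proof}

\begin{definition}
Write $\iota x$ for $\{x\}$, and let $\V_e=\{\iota^ex:x\in\V\}$, so that
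$\V_{e+1}=USC(\V_e)$. Let $\Omega=\Pow(\{\Lambda\})$. The {\bf truth value} of
a stratified formula $\phi$, in which $z$ does not occur, is
$$\tv{\phi}=\{z:z=\Lambda\ \land\ \phi\}\in\Omega.$$
\end{definition}

We have $\tv{\phi}=\tv{\psi}$ if and only if $\phi\leftrightarrow\psi$.
No atomic formula links $z$ to the variables of $\phi$. Therefore
{\em the index of $\tv{\phi}$ may be chosen independently of the indices of
the variables of $\phi$}.

\begin{lemma}\label{lemma:omega}
Every bound for $\V_e$ is a bound for $\Pow(\Omega)$.
\end{lemma}

\begin{proof}
For $t\subseteq\Omega$ put $t^*=\{\tv{\Lambda\in p}:p\in t\}$. By the
observation just made, we may give $t^*$ an index $e$ less than that of $t$.
Hence
$$\{\langle t,\iota^e(t^*)\rangle:t\subseteq\Omega\}$$
is a set, and is a function from $\Pow(\Omega)$ to $\V_e$. For $p\in\Omega$ we
have $\tv{\Lambda\in p}=p$. So $t^*=t$, and the function is one-to-one.
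\end{proof}

\section{If $\V_4$ has no bound, $\F$ is infinite}\label{section:nobound}

\begin{theorem}\label{theorem:nobound}
Suppose no number is a bound for $\V_4$. Then $n^+\in\F$ for every $n\in\F$.
\end{theorem}

\begin{proof}
For a sequence $f$ and a number $n$, define
\begin{eqnarray*}
R(f)&=&\{u:\exists i\,(\langle i,\iota^4u\rangle\in f)\},\\
K(n)&=&\{R(f): f\mbox{ is a sequence in $\V_4$ with domain }[n]\},\\
U(n)&=&\{K(i):i<n\}.
\end{eqnarray*}
These definitions are stratified by the following indices.
\begin{center}
\begin{tabular}{rr}
$u$ & 0\\
$R(f)$ & 1\\
$K(n)$ and $K(i)$ & 2\\
$U(n)$ & 3\\
$i$ and $n$ & 4\\
$f$ & 7
\end{tabular}
\end{center}

We claim that $K(m)\neq K(n)$ when $m<n$. Suppose that $K(m)=K(n)$, and write
$n=p^+$, so that $m\le p$. Let $f$ be any sequence in $\V_4$ with domain
$\{i:i\le p\}=[n]$. Then
\begin{eqnarray*}
R(f)=R(g) && \mbox{for some $g:[m]\to\V_4$, since $K(n)=K(m)$}\\
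\forall i<n\,\exists j<m\,(f(i)=g(j)) && \mbox{by the definition of $R$}\\
\forall i<n\,(f(i)=g(h(i))) && \mbox{for some $h:[n]\to[m]$, by finite choice}\\
h(i)=h(j) && \mbox{for some $i<j\le p$, by Lemma~\ref{lemma:finite}(iii)}\\
f(i)=f(j) && \mbox{by the last two lines.}
\end{eqnarray*}
So $p$ is a bound for $\V_4$, contrary to hypothesis. This proves the claim.
It follows that $K(n)\notin U(n)$ for every number $n$.

According to the table, the formula $U(n)\in n$ is stratified. We prove it by
induction. We have $U(0)=\Lambda\in0$. If $U(n)\in n$ and $n^+\in\F$, then
$U(n^+)=U(n)\cup\{K(n)\}\in n^+$.

Now let $n$ be any number. Since $U(n)\in n$ and $K(n)\notin U(n)$, the set
$U(n)\cup\{K(n)\}$ belongs to $n^+$. Thus $n^+$ is inhabited, and so
$n^+\in\F$.
\end{proof}

\section{The Power Set Theorem}
To keep elements and subsets at the same index, we state the theorem for an
arbitrary extensional relation in place of membership. We write $x\E y$ for
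$\langle x,y\rangle\in E$.

\begin{theorem}[Power Set Theorem]\label{theorem:powerset}
Let $X$, $Y$, and $E$ be sets such that for all $y,y'\in Y$,
\begin{equation}\label{eq:ext}
\forall x\in X\,(x\E y\iff x\E y')\imp y=y'.
\end{equation}
Let $m$ be a bound for $X$ and let $r$ be a bound for $\Pow(\Omega)$. Suppose
that $n=2^{mr}$ and $2^{(n+1)^2}$ are defined. Then $n$ is a bound for $Y$.
\end{theorem}

\Remark The classical estimate $2^m$ is not available. For $X=\{\Lambda\}$ and
$Y=\Omega$ it would say that two of $\Lambda$, $\{\Lambda\}$, and $\tv{\phi}$
are equal, which is $\phi\lor\neg\phi$. The hypothesis about $2^{(n+1)^2}$
serves only to prevent overflow in the coding.

\begin{proof}
Let $y_0,\ldots,y_n$ be a sequence in $Y$. The letters $h,i,j,k,\ell$ will
range over the numbers $\le n$. We identify the pair $(i,j)$ with the number
$i(n+1)+j$, so that a family indexed by pairs is a sequence with domain
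$[(n+1)^2]$. Throughout the proof, all numbers and all members of $X$ and $Y$
get the same index. Since $\Pow(\Omega)$ is inhabited, $r\ge1$, and hence
$m\le n$.
\smallskip

{\em Step 1: Coloring the pairs.} Define
$$t_{ij}=\{\,\tv{x\E y_j}\ :\ x\in X\ \land\ x\E y_i\,\}\ \in\ \Pow(\Omega).$$
The index of a truth value is at our disposal, so $t_{ij}$ can be given the
same index as $i$ and $j$. Thus the $t_{ij}$ form a sequence in $\Pow(\Omega)$.
By Lemma~\ref{lemma:coloring}, there is a sequence of numbers $c(i,j)<r$ such
that
\begin{equation}\label{eq:color}
c(i,j)=c(k,\ell)\imp t_{ij}=t_{k\ell}.
\end{equation}
We call $c(i,j)$ the {\em color} of $(i,j)$.

A {\em code} is a number $\sigma<2^{(n+1)^2}$. For $u<m$ we write $\sigma(u,k)$
for the statement $(u,k)\in D(\sigma)$. By Lemma~\ref{lemma:finite}(iv), every
decidable relation between numbers $u<m$ and $k\le n$ has this form. Say that
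$\sigma$ {\em splits} the color $a$ if
$$\forall k,\ell\,\bigl(c(k,\ell)=a\imp
\exists u<m\,(\sigma(u,k)\ \land\ \neg\,\sigma(u,\ell))\bigr).$$
Say that $a$ is {\em split} if some code splits it. All the quantifiers here
are bounded, so both notions are decidable, by Lemma~\ref{lemma:finite}(i).
\smallskip

{\em Step 2: There are $i<j$ such that neither $c(i,j)$ nor $c(j,i)$ is split.}
By decidability and finite choice, there is a sequence of codes $\sigma_a$, for
$a<r$, such that $\sigma_a$ splits $a$ whenever $a$ is split. For each $k\le n$
the set
$$\{am+u\ :\ a<r\ \land\ u<m\ \land\ \sigma_a(u,k)\}$$
is a separable subset of $[mr]$. So it is $D(w_k)$ for a unique
$w_k<2^{mr}=n$. By the pigeonhole principle, $w_i=w_j$ for some $i<j\le n$.
Then
$$\sigma_a(u,i)\iff\sigma_a(u,j)\qquad\mbox{for all $a<r$ and $u<m$.}$$
Consequently, if $a$ is $c(i,j)$ or $c(j,i)$, then $\sigma_a$ does not split
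$a$. By the choice of $\sigma_a$, the color $a$ is not split.
\smallskip

{\em Step 3: For any $i$ and $j$, if $c(i,j)$ is not split, then}
$$\forall x\in X\,(x\E y_i\imp x\E y_j).$$
Put $a=c(i,j)$, and fix $x\in X$ with $x\E y_i$. Then $\tv{x\E y_j}\in t_{ij}$.
By (\ref{eq:color}), this truth value belongs to $t_{k\ell}$ for every pair
$(k,\ell)$ of color $a$. So by the definition of $t_{k\ell}$ and finite choice,
there is a sequence of elements $x_{k\ell}\in X$ such that, whenever
$c(k,\ell)=a$,
\begin{eqnarray}
&& x_{k\ell}\E y_k, \label{eq:tail}\\
&& x_{k\ell}\E y_\ell\iff x\E y_j. \label{eq:head}
\end{eqnarray}
(For pairs of other colors we may take $x_{k\ell}=x$.) Now apply
Lemma~\ref{lemma:coloring} again, this time to $X$. We get a sequence of
numbers $d(k,\ell)<m$ such that
\begin{equation}\label{eq:d}
d(k,\ell)=d(k',\ell')\imp x_{k\ell}=x_{k'\ell'}.
\end{equation}
Let $\sigma$ be a code such that
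$$\sigma(u,k)\iff\exists h\,(c(k,h)=a\ \land\ d(k,h)=u).$$
There is one, because the right side is decidable. By hypothesis $\sigma$ does
not split $a$. So by Lemma~\ref{lemma:finite}(i), there is a pair $(k,\ell)$ of
color $a$ such that
\begin{equation}\label{eq:unsplit}
\forall u<m\,(\sigma(u,k)\imp\sigma(u,\ell)).
\end{equation}
Take $u=d(k,\ell)$. Then
\begin{eqnarray*}
\sigma(u,k) && \mbox{by the choice of $\sigma$, with $h=\ell$}\\
\sigma(u,\ell) && \mbox{by (\ref{eq:unsplit})}\\
c(\ell,h)=a\ \land\ d(\ell,h)=d(k,\ell) && \mbox{for some $h$, by the choice of $\sigma$}\\
x_{\ell h}=x_{k\ell} && \mbox{by (\ref{eq:d})}\\
x_{\ell h}\E y_\ell && \mbox{by (\ref{eq:tail}) for the pair $(\ell,h)$}\\
x_{k\ell}\E y_\ell && \mbox{by the last two lines}\\
x\E y_j && \mbox{by (\ref{eq:head}) for the pair $(k,\ell)$.}
\end{eqnarray*}
This finishes Step 3.
\smallskip

Finally, take $i<j$ as in Step 2, and apply Step 3 to both $(i,j)$ and $(j,i)$.
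We find that $x\E y_i\iff x\E y_j$ for all $x\in X$. By (\ref{eq:ext}),
$y_i=y_j$.
\end{proof}

\begin{corollary}\label{corollary:upper}
Suppose $m$ is a bound for $\V_{e+1}$ and $\exp^6(m)$ is defined. Then
$2^{m\cdot m}$ is a bound for $\V_e$.
\end{corollary}

\begin{proof}
Take $X=\V_{e+1}$, $Y=\V_e$, and
$$E=\{\langle\iota^{e+1}u,\iota^ev\rangle:u\in v\}.$$
This is stratified, with $u$ at index 0 and $v$ at index 1. Condition
(\ref{eq:ext}) holds by the axiom of extensionality. By
Lemma~\ref{lemma:omega} we may take $r=m$. By (\ref{eq:square}), the number
$n=2^{m\cdot m}$ is defined and is at most $\exp^3(m)$. By (\ref{eq:square})
again, $2^{(n+1)^2}$ is defined and is at most $\exp^3(n)\le\exp^6(m)$.
So Theorem~\ref{theorem:powerset} applies.
\end{proof}

\Remark This is the place where we need extensionality for all objects. There
has to be such a place, since NFU, which allows urelements, does not prove
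infinity \cite{jensen}.
\medskip

The estimate in the other direction is easier.

\begin{lemma}\label{lemma:lower}
Suppose $m$ is the least bound for $\V_{e+1}$, $b$ is a bound for $\V_e$, and
$2^m$ is defined. Then $2^m\le b$.
\end{lemma}

\begin{proof}
The order is decidable, so it suffices to refute $b<2^m$. Assume $b<2^m$.
Since $\V_{e+1}$ is inhabited, $m=p^+$ for some $p$. Let $x_0,\ldots,x_p$ be
any sequence in $\V_{e+1}$. For $s\le b$ we have $D(s)\subseteq[m]$, and we put
$$y_s=\iota^e\{u:\exists i\in D(s)\,(x_i=\iota^{e+1}u)\}.$$
Give $u$ index 0, and give $i$, $s$, $x_i$, and $y_s$ index $e+1$. Thus
$y_0,\ldots,y_b$ is a sequence in $\V_e$, and so $y_s=y_{s'}$ for some
$s\neq s'$. By Lemma~\ref{lemma:finite}(iv) and (i), some $i<m$ belongs to
exactly one of $D(s)$ and $D(s')$, say to $D(s)$. Since $y_s=y_{s'}$, there is
$j\in D(s')$ with $x_j=x_i$, and $j\neq i$ because $i\notin D(s')$.
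Hence $p$ is a bound for $\V_{e+1}$, contradicting the minimality of $m$.
\end{proof}

\section{Towers of exponentials}\label{section:towers}

\begin{lemma}[Specker]\label{lemma:mod3}
No number $h$ satisfies $h=\T h+1$ or $h=\T h+2$.
\end{lemma}

\begin{proof}
Write $h=q+q+q+\rho$, where $\rho$ is 0, 1, or 2. By (F2), $\T\rho=\rho$. By
Lemma~\ref{lemma:T}, $\T h=\T q+\T q+\T q+\rho$. So $h$ and $\T h$ leave the
same remainder on division by 3, and cannot differ by 1 or 2.
\end{proof}

\begin{lemma}\label{lemma:towers}
Suppose $\exp^3(b)$ is defined, and let $m=\T b$. Then it is not the case that
$$2^m\ \le\ b\ \le\ 2^{m\cdot m}.$$
\end{lemma}

\begin{proof}
Assume both inequalities. Let $Z$ be the set of numbers $h$ such that $\tow(h)$
is defined and $\tow(h)\le b$. Then $0\in Z$. The function $\tow$ is strictly
increasing, so $h\le\tow(h)\le b$ for $h\in Z$. As we are deriving a
contradiction, Lemma~\ref{lemma:finite}(v) allows us to assume that $Z$ has a
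greatest member $h$. Since $\exp^3(b)$ is defined, so is $\tow(h+3)$, and by
the maximality of $h$,
$$\tow(h)\le b<\tow(h+1).$$
Put $g=\T h$ and $s=\tow(g)$. By Lemma~\ref{lemma:T} and (F2), $\tow(g+3)$ is
defined, and
$$s\le m<2^s.$$
Therefore
\begin{eqnarray*}
\tow(g+1)=2^s\le2^m\le b && \mbox{by the first assumed inequality}\\
m\cdot m<(2^s)^2\le\exp^2(s) && \mbox{by (\ref{eq:square})}\\
b\le2^{m\cdot m}<\exp^3(s)=\tow(g+3) && \mbox{by the second assumed inequality.}
\end{eqnarray*}
The first line gives $g+1\le h$, and the last gives $h<g+3$. So $h=\T h+1$ or
$h=\T h+2$, contrary to Lemma~\ref{lemma:mod3}.
\end{proof}

\section{$\F$ is infinite}\label{section:F}
As in \cite{church}, a set is {\em infinite} if it is similar to a proper
subset of itself.

\begin{theorem}\label{theorem:F}
INF proves that $n^+\in\F$ for every $n\in\F$, and that $\F$ is infinite.
\end{theorem}

\begin{proof}
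We show that $\V_4$ has no bound. Suppose it has one. Since our goal is a
contradiction, by Lemma~\ref{lemma:finite}(v) we may assume that it has a least
bound $b_0$. Put $b=\T^5b_0$ and $m=\T b=\T^6b_0$. Then
\begin{eqnarray*}
b\mbox{ is the least bound for }\V_9 && \mbox{by Lemma~\ref{lemma:usc}, five times}\\
m\mbox{ is the least bound for }\V_{10} && \mbox{by Lemma~\ref{lemma:usc}}\\
\exp^5(b)\mbox{ and }\exp^6(m)\mbox{ are defined} && \mbox{by Lemma~\ref{lemma:room}}\\
2^m\le b && \mbox{by Lemma~\ref{lemma:lower}}\\
2^{m\cdot m}\mbox{ is a bound for }\V_9 && \mbox{by Corollary~\ref{corollary:upper}}\\
b\le2^{m\cdot m} && \mbox{since $b$ is the least such bound.}
\end{eqnarray*}
This contradicts Lemma~\ref{lemma:towers}. So $\V_4$ has no bound, and by
Theorem~\ref{theorem:nobound}, $\F$ is closed under successor. By (F1),
successor is then a similarity from $\F$ to $\F-\{0\}$.
\end{proof}

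\section{$\N$ is infinite}
The set $\N$ of Church numbers is the least set containing the Church zero
$\ChurchZero$ and closed under Church successor $\s$. We need only the
following properties, which are Lemma~2.13, Lemma~3.5, and Theorem~3.6 of
\cite{church}. If $f:X\to X$ is a function, $x\in X$, and $j\in\N$, then
\begin{equation}\label{eq:church}
\ChurchZero fx=x,\qquad jfx\in X,\qquad \s jfx=f(jfx).
\end{equation}
Here juxtaposition is application, associated to the left. If $x$ has index 0,
then $f$ has index 3, $j$ has index 6, and $jfx$ has index 0.

Beeson passes from $\F$ to $\N$ by means of permutations of finite sets
\cite[\S20]{church}. We give a short direct argument instead.

\begin{theorem}\label{theorem:N}
INF proves that Church successor is one-to-one on $\N$, that $\N$ has decidable
equality, and that $\N$ is infinite.
\end{theorem}

\begin{proof}
Let $f=\{\langle n,n^+\rangle:n\in\F\}$. By Theorem~\ref{theorem:F},
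$f:\F\to\F$. For $j\in\N$, abbreviate $jf0$ by $\nu(j)$. By (\ref{eq:church}),
$$\nu(\ChurchZero)=0,\qquad\nu(j)\in\F,\qquad\nu(\s j)=\nu(j)^+.$$
Although $\nu$ lowers indices by six, the formula
\begin{equation}\label{eq:nu}
\forall k\in\N\,(\nu(j)=\nu(k)\imp j=k)
\end{equation}
is stratified, with $j$ and $k$ at index 6. We prove it by induction on
$j\in\N$. Note that by an immediate induction, each $k\in\N$ is $\ChurchZero$
or is $\s\ell$ for some $\ell\in\N$.

Base case: Suppose $\nu(k)=0$. If $k=\s\ell$, then $\nu(\ell)^+=0$, contrary to
(F1). So $k=\ChurchZero$.

Induction step: Suppose $\nu(k)=\nu(\s j)=\nu(j)^+$. Then $k\neq\ChurchZero$,
so $k=\s\ell$ for some $\ell\in\N$. We have $\nu(\ell)^+=\nu(j)^+$, and hence
$\nu(\ell)=\nu(j)$ by (F1). The induction hypothesis gives $\ell=j$, so
$k=\s j$.

By (\ref{eq:nu}), equality on $\N$ is decidable, because equality on $\F$ is.
If $\s j=\s k$, then $\nu(j)^+=\nu(k)^+$, so $\nu(j)=\nu(k)$, so $j=k$. Also
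$\s j\neq\ChurchZero$, since $\nu(j)^+\neq0$. Thus $\s$ restricts to a
similarity from $\N$ to $\N-\{\ChurchZero\}$.
\end{proof}

\begin{corollary}\label{corollary:HA}
HA is interpretable in INF, with either $\F$ or $\N$ as the natural numbers.
\end{corollary}

\begin{proof}
On each of these sets, successor is total and one-to-one and omits zero, and
induction holds for stratified formulas. So the recursion equations define
total operations of addition and multiplication, with arguments and values at
the same index. The translation of any formula of HA is then stratified by
giving all its number variables one index, and so every instance of induction
is provable.
\end{proof}

\section{The strength of INF}
NFU is the classical theory with stratified comprehension and with
extensionality restricted to objects that have a member \cite{jensen}. Its
axiom of infinity says that the universe is not finite. Explicitly, it says
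that there is a set $Z$ such that
\begin{itemize}
\item[(a)] every object without members belongs to $Z$;
\item[(b)] if $y\in Z$, and the members of $y'$ are exactly $c$ and the members
of $y$, then $y'\in Z$;
\item[(c)] no $y\in Z$ has every object as a member.
\end{itemize}
We interpret this theory by a G\"odel--Gentzen negative translation. That one
can reach NFU in this way is to be expected, as Crabb\'e \cite{crabbe}
interpreted NFU in stratified comprehension alone. What is new is that the
translation of the axiom of infinity is provable. It rests on the following
lemma; compare \cite[\S20]{church}.

\begin{lemma}\label{lemma:enlarge}
There is no finite set $a$ such that $\forall x\,\neg\neg\,(x\in a)$.
\end{lemma}

\begin{proof}
It suffices to prove, by induction on finite sets $a$, the stratified formula
$$\neg\neg\,\exists n\in\F\,\forall i\in\F\,(n\le i\imp i\notin a).$$
For $a=\Lambda$, take $n=0$. In passing from $a$ to $a\cup\{c\}$ the goal is a
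negation, so we may assume that $n$ works for $a$, and that
$c\in\F\lor c\notin\F$. If $c\notin\F$, keep $n$. If $c\in\F$, then $c^+\in\F$
by Theorem~\ref{theorem:F}, and we take the larger of $n$ and $c^+$.
\end{proof}

\begin{theorem}\label{theorem:NFU}
Classical NFU with the axiom of infinity is interpretable in INF.
\end{theorem}

\begin{proof}
Call a set $y$ {\em stable} if $\forall z\,(\neg\neg\,z\in y\imp z\in y)$.
Define
$$x\approx y\iff\neg\neg\,(x=y),\qquad
x\eps y\iff\neg\neg\,(x\in y\ \land\ y\mbox{ is stable}).$$
If $y$ is stable, then $x\eps y\iff x\in y$. Given a formula $\phi$, express
$\lor$ and $\exists$ in terms of $\neg$, $\land$, and $\forall$, and replace
$=$ and $\in$ by $\approx$ and $\varepsilon$. Call the result $\phi^\circ$.
Then $\neg\neg\,\phi^\circ\imp\phi^\circ$ is provable, and the translation
takes classical deductions to intuitionistic ones. In proving a formula
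$\phi^\circ$ we may remove double negations from hypotheses. In particular,
the translations of the equality axioms hold. If $\phi$ is stratified, so is
$\phi^\circ$.
\smallskip

{\em Comprehension.} Let $\phi$ be stratified. The set $y=\{x:\phi^\circ\}$
exists and is stable. Hence $x\eps y\iff\phi^\circ$.
\smallskip

{\em Extensionality.} Suppose $w\eps y$ and
$\forall x\,(x\eps y\iff x\eps y')$. Then also $w\eps y'$, so $y$ and $y'$ are
not-not stable. To prove $y\approx y'$ we may assume that they are stable. Then
they have the same members, so $y=y'$.
\smallskip

{\em Infinity.} Say that $a$ {\em represents} $y$ if
$\forall x\,(x\eps y\iff\neg\neg\,x\in a)$, and put
$$Z=\{y:\neg\neg\,\exists a\in\FINITE\,(a\mbox{ represents }y)\}.$$
This is stratified, with $a$ and $y$ at the same index. The set $Z$ is stable,
so $y\eps Z\iff y\in Z$. The translation of (a) holds because $\Lambda$
represents every $y$ with no $\varepsilon$-members. For (b), we may assume that
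a finite set $a$ represents $y$, and that $c\in a\lor c\notin a$. In either
case $a\cup\{c\}$ is finite, and it represents $y'$. For (c), if $a$ represents
$y$ and $\forall x\,(x\eps y)$, then $\forall x\,\neg\neg\,(x\in a)$. By
Lemma~\ref{lemma:enlarge}, $a$ is not finite.
\end{proof}

\begin{corollary}\label{corollary:strength}
The consistency of INF implies, by a finitary argument, the consistency of
classical simple type theory with the axiom of infinity. Hence that theory, if
consistent, does not prove the consistency of INF. Neither does Peano
arithmetic, or arithmetic of any finite order.
\end{corollary}

\begin{proof}
In NFU with infinity, fix one object without members as the empty set, and
interpret type $e$ as the $e$-th iterated power set of the universe. This gives
the usual interpretation of type theory with infinity, which in turn contains
arithmetic of every finite order. Now apply Theorem~\ref{theorem:NFU} and
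G\"odel's second incompleteness theorem.
\end{proof}

\section{Conclusion}
The existence of an infinite set in NF depends neither on classical logic nor
on a counting axiom. Both the Frege cardinals and the Church numbers satisfy
Heyting's arithmetic, provably in INF. Specker's proof uses excluded middle to
compute the size of a power set exactly. An estimate is enough, and the Power
Set Theorem supplies one constructively.

We have also placed the consistency strength of INF between that of type theory
with infinity and that of NF. Holmes and Wilshaw \cite{holmes}, who proved NF
consistent, remark that there is no evidence that NF is stronger than type
theory with infinity. If it is not, then all three theories have the same
strength. We have not determined whether INF interprets classical NF with full
extensionality, or whether it proves excluded middle for stratified formulas.

\end{document}
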